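# One measurement, one dimension: a short proof of universality in convex recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbasi, Salehi and Hassibi state that the number of random linear measurements needed for exact convex recovery depends only on the mean and covariance of the rows. As printed, their theorem is false in both directions. We give counterexamples and a short proof of the corrected theorem, for arbitrary convex penalties and constraint sets. The proof shows directly that each measurement lowers the statistical dimension of the descent cone by about one. It uses no Lindeberg exchange, Gaussian comparison theorem, smoothing of the penalty, or net argument.

## 1. Results

### 1.1 The original statement

Let $A$ be an $m\times n$ matrix whose rows $a_i$ are independent copies of a vector $a$ with mean $\mu$ and covariance $\Sigma\succ0$. Let $G$ have independent $N(\mu,\Sigma)$ rows. Let $f:\mathbb R^n\to\mathbb R$ and $S\subseteq\mathbb R^n$ be convex, and let $x_0\in S$. We say that $A$ *recovers* $x_0$ if $x_0$ is the unique minimizer of $f$ on $\{x\in S:Ax=Ax_0\}$. All these objects depend on $n$, and "whp" means with probability tending to one.

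Theorem 1 of [1] asserts that $A$ recovers $x_0$ whp if and only if $G$ does. It assumes that:

- $f$ is separable and piecewise smooth;
- $a$ is subexponential;
- $|\mu|^2/\mathbb E|a-\mu|^2$ and $\operatorname{Var}(|a|^2)/(\mathbb E|a-\mu|^2)^2$ are polynomially small.

The appendix of [1] uses one more hypothesis:

**(V)** For some fixed $\tau>0$, $\operatorname{Var}(a^TMa)=O(n^{2-\tau})$ uniformly over $\|M\|\le1$.

The assertion is false with or without (V), as Section 7 shows. It therefore cannot be proved literally, and we prove a corrected version.

### 1.2 The corrected statement

Write $P_C$ for projection onto a closed convex set $C$. The *statistical dimension* of a convex cone $K$ is
$$\delta(K)=\mathbb E|P_{\overline K}h|^2,\qquad h\sim N(0,I_n).$$
Call $a$ *isotropic* if $\mathbb Eaa^T=I$; it need not be centered. For an isotropic vector, consider these conditions.

**(E)** For some fixed $L$, all unit $u$ and all $t>0$, we have $\mathbb P(|\langle a,u\rangle|>t)\le2e^{-t/L}$.

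**(Q)** For every fixed $\varepsilon>0$, we have $\sup_{0\preceq M\preceq I}\mathbb P(|a^TMa-\operatorname{tr}M|>\varepsilon n)\to0$.

**(Q+)** For some fixed $\tau>0$ and all large $n$, we have $\sup_{0\preceq M\preceq I}\mathbb P(|a^TMa-\operatorname{tr}M|>n^{1-\tau})\le e^{-n^\tau}$.

By Chebyshev's inequality, (V) implies (Q).

**Theorem 1.** *Let $a$ be isotropic and satisfy (E) and (Q). Let $K\subseteq\mathbb R^n$ be any convex cone, and fix $\eta\in(0,1)$.*

*(a) If $m\ge\delta(K)+\eta n$, then $K\cap\ker A=\{0\}$ with probability at least $1-e^{-cn}$ for large $n$, where $c=c(L,\eta)>0$.*

*(b) If $m\le\delta(K)-\eta n$, then whp some nonzero $w\in K$ is orthogonal to all but $o(n)$ rows of $A$.*

*(c) If $m\le\delta(K)-\eta n$ and (Q+) holds, then whp $K\cap\ker A\ne\{0\}$.*

For general rows, put
$$\Gamma=\Sigma+\mu\mu^T,\qquad D=\{t(x-x_0):t\ge0,\ x\in S,\ f(x)\le f(x_0)\},\qquad m_*=\delta(\Gamma^{1/2}D).$$

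**Theorem 2 (universality).** *Let $f$ and $S$ be convex, and let $\Gamma^{-1/2}a$ satisfy (E) and (Q). If $|m-m_*|\ge\eta n$ for a fixed $\eta>0$, the following are equivalent.*

1. *$m>m_*$ for all large $n$.*
2. *$G$ recovers $x_0$ whp.*
3. *For some fixed $c>0$, whp $A$ recovers $x_0$ and still does so after any set of at most $cn$ rows is deleted.*

*If $\Gamma^{-1/2}a$ satisfies (Q+), they are also equivalent to:*

4. *$A$ recovers $x_0$ whp.*

Theorem 2 needs no separability, smoothness or bound on the mean. It makes three repairs to the printed statement, and none of them can simply be omitted.

- **Quadratic forms must concentrate** (Example 1). Our hypotheses (E) and (Q) follow from those used in the appendix of [1] when $\Sigma\succeq cI$; see Section 6. Some normalization is needed, because shrinking the rows makes (V) true without affecting recovery.
- **The implication from $A$ to $G$ needs more than (V)** (Example 2). Either robustness to deletions or (Q+) suffices.
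- **There must be a margin around $m_*$** (Example 3). In particular, we make no claim about the PhaseLift and fixed-rank constants in [1], which concern $m$ of order $\sqrt n$ in our notation.

### 1.3 Previous work and what is new

For standard Gaussian rows, the threshold $\delta(K)$ comes from Gordon's escape theorem [8] and the work of Amelunxen, Lotz, McCoy and Tropp [2]. For independent entries, Bayati, Lelarge and Montanari [3] proved universality for $\ell_1$ recovery. Oymak and Tropp [14] treated arbitrary convex cones, with the same $o(n)$ accuracy as here. They assume independent, symmetric, standardized entries with, for example, five bounded moments, so they allow heavier tails than we do.

For dependent entries, the argument in [1] penalizes the constraints, exchanges rows one at a time using third derivatives of $f$, and then interchanges limits. Montanari and Saeed [13] compare optimal values under asymptotic normality of one-dimensional marginals. Koehler and Sohn [10] compare least-squares values using a Lindeberg exchange and self-concordant barriers.

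Passing from optimal values to exact feasibility is a separate difficulty. For ellipsoid fitting, which concerns rank-one rows and the semidefinite cone, the exact threshold was obtained in 2026 in three ways:

- by an additional anti-concentration argument [10];
- by head–tail decompositions, nets and Gaussian comparison [12];
- by graph matrices [6].

We know of no earlier proof of the exact two-sided threshold for arbitrary cones under hypotheses like ours. The new ingredient is Lemma 3, which handles the exact constraints directly. The Gaussian threshold, to accuracy $o(n)$, is a consequence of our proof and not an input. The Gaussian ellipsoid fitting threshold also follows (Section 6).

Several ingredients are borrowed. Condition (Q) comes from the theory of the Marchenko–Pastur law [16]. Approximating the effect of one row by a parabola is the leave-one-out method, as in [7, 1]. The first step of Lemma 3 is a concentration form of Stein's identity; compare [4]. The end of Section 5 is Mendelson's small-ball method [11].

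### 1.4 The idea

Suppose $K$ is a subspace with projector $P$, and let $w=Ph$. Intersecting $K$ with $a^\perp$ lowers $|w|^2$ by $\langle a,w\rangle^2/a^TPa$. Given $h$, the numerator has mean $|w|^2$. The denominator is close to $\operatorname{tr}P\approx|w|^2$. So the average loss is about one.

For a cone, $P$ is replaced by the Jacobian of $P_K$ along a short segment through $h$ in the direction $a$. This Jacobian depends on $a$ and may be discontinuous. However, a short shift of a Gaussian vector cannot make a very unlikely event likely. We may therefore treat the Jacobian as if it were independent of $a$.

## 2. Conventions

In Sections 2–5, $a$ is as in Theorem 1, and $h\sim N(0,I_n)$ is independent of the rows. Put $\theta=a/\sqrt n$ and $\theta_i=a_i/\sqrt n$. We take $n$ large. All estimates are uniform over the convex sets involved.

By (E), there is $\beta=\beta(L)\ge1$ with $\mathbb E\langle a,u\rangle^4\le\beta$ for unit $u$. Hence $\mathbb E|\theta|^4\le\beta$. By (Q), we can choose $R=R_n\to\infty$ slowly enough that $R\le\log^2n$ and
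$$\mathbb P\big(|\theta^TM\theta-\tfrac1n\operatorname{tr}M|>R^{-3}\big)\le e^{-R^3}\qquad(0\preceq M\preceq I).\tag{1}$$
Under (Q+) we take $R=\log^2n$.

For a nonempty closed convex set $C$, let $W_C(x)=x-P_Cx$. This map is 1-Lipschitz and is the gradient of the convex function $\frac12\operatorname{dist}(x,C)^2$. Also
$$\langle W_C(x),\,y-P_Cx\rangle\le0\qquad(y\in C).\tag{2}$$
If $0\in C$, it follows that
$$\langle x,W_C(x)\rangle\ge|W_C(x)|^2,\quad\text{with equality when $C$ is a cone.}\tag{3}$$
For a closed convex cone $K$ with polar $K^\circ$, Moreau's decomposition gives
$$W_{K^\circ}=P_K,\qquad |P_Kx|=\max\{\langle x,u\rangle:u\in K,\ |u|\le1\}.\tag{4}$$
The Gaussian Poincaré inequality $\operatorname{Var}\psi(h)\le\mathbb E|\nabla\psi(h)|^2$ gives
$$\operatorname{Var}|P_Kh|^2\le4n.\tag{5}$$

It suffices to prove Theorem 1 for closed $K$. For (a), replace $K$ by its closure. For (b) and (c), take an increasing sequence of finitely generated, hence closed, subcones with dense union in $K$. By (4) and monotone convergence, their statistical dimensions tend to $\delta(K)$. So we may replace $K$ by one of them and halve $\eta$.

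## 3. The effect of one measurement

**Lemma 3.** *Let $C$ be a nonempty closed convex set. Put*
$$W=W_C,\qquad\kappa(x)=\tfrac1n\langle x,W(x)-W(0)\rangle,\qquad F(s)=\operatorname{dist}(h+s\theta,C)^2.$$
*With probability at least $1-e^{-R}$,*
$$\big|F(s)-F(0)-2s\langle\theta,W(h)\rangle-\kappa(h)s^2\big|\le16/R\qquad\text{for all }|s|\le R.$$

*Proof.* Let $V=W-W(0)$. Then $|V(x)|\le|x|$ and $0\le\kappa(x)\le|x|^2/n$. By Rademacher's theorem, outside a null set $N$ the Jacobian $J$ of $W$ exists and is symmetric, with $0\preceq J\preceq I$.

*Step 1: the trace of $J(h)$ is close to $n\kappa(h)$.* For $t=\pm n^{-1/2}$, the map $x\mapsto x+tV(x)$ is Lipschitz and injective. Changing variables in the Gaussian integral gives
$$\mathbb E\Big[\det(I+tJ(h))\,e^{-t\langle h,V(h)\rangle-t^2|V(h)|^2/2}\Big]\le1.$$
Since $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$, the determinant is at least $e^{t\operatorname{tr}J(h)-1}$. Therefore
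$$\mathbb E\big[e^{t(\operatorname{tr}J(h)-n\kappa(h))};\ |h|\le2\sqrt n\big]\le e^3.$$
Define the bad set
$$\Omega_\theta=N\cup\{x\notin N:\ |x|\le2\sqrt n,\ |\theta^TJ(x)\theta-\kappa(x)|>2R^{-3}\}.$$
Apply Markov's inequality for both signs of $t$. Also apply (1) with $M=J(h)$, which is independent of $\theta$. Together these give
$$\mathbb P(h\in\Omega_\theta)\le2e^{3-\sqrt n/R^3}+e^{-R^3}\le2e^{-R^3}.$$

*Step 2: shift the Gaussian vector.* For any Borel set $\Omega$ and vector $v$, Cauchy–Schwarz gives
$$\mathbb P(h+v\in\Omega)=\mathbb E\big[\mathbf 1_\Omega(h)e^{\langle h,v\rangle-|v|^2/2}\big]\le e^{|v|^2/2}\,\mathbb P(h\in\Omega)^{1/2}.$$
Apply this conditionally on $\theta$, with $v=s\theta$, and average over $\theta$ using Jensen's inequality. For $|s|\le R$ we obtain
$$\mathbb P(h+s\theta\in\Omega_\theta,\ |\theta|^2\le2)\le2e^{R^2-R^3/2}.$$
Call $s\in[-R,R]$ *bad* if $h+s\theta\in\Omega_\theta$. Consider the event that $|h|^2\le2n$, $|\theta|^2\le2$, and the bad $s$ have total length at most $R^{-2}$. By the chi-squared tail bound, (1) with $M=I$, Fubini's theorem and Markov's inequality, it fails with probability at most
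$$e^{-n/8}+e^{-R^3}+4R^3e^{R^2-R^3/2}\le e^{-R}.$$

*Step 3: integrate twice.* On this event the segment $h+[-R,R]\theta$ lies in the ball of radius $2\sqrt n$. There $\kappa$ is $4/\sqrt n$-Lipschitz, so $|\kappa(h+s\theta)-\kappa(h)|\le R^{-3}$.

The derivative $F'(s)=2\langle\theta,W(h+s\theta)\rangle$ is Lipschitz. If $s$ is not bad, then $\frac12F''(s)=\theta^TJ(h+s\theta)\theta$ is within $3R^{-3}$ of $\kappa(h)$. For almost every bad $s$, both $\frac12F''(s)$ and $\kappa(h)$ lie in $[0,2]$. Hence
$$\int_{-R}^R\big|\tfrac12F''(s)-\kappa(h)\big|\,ds\le6R^{-2}+2R^{-2}.$$
Taylor's formula with integral remainder bounds the error by $2R\cdot8R^{-2}$. ∎

Minimizing this parabola gives the effect of one measurement. When $w=0$, the symbol $w/|w|$ will denote a fixed unit vector.

**Lemma 4.** *Fix $\gamma>0$. Let $C$ be a closed convex set containing $0$, and put*
$$C'=C+[-R,R]\theta,\qquad w=W_C(h),\qquad w'=W_{C'}(h),\qquad\xi=\langle a,w/|w|\rangle.$$
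*There is $c=c(L,\gamma)>0$ such that, outside an event of probability at most $p=e^{-cR}$, the inequality $|w|^2\ge\gamma n$ implies*
$$\langle a,w'\rangle=0\qquad\text{and}\qquad\left||w|^2-|w'|^2-\xi^2\frac{|w|^2}{\langle h,w\rangle}\right|\le\frac{16}R.$$

*Proof.* Exclude the exceptional event of Lemma 3 and the event $|\xi|>\sqrt\gamma R/2$. Since $w$ is independent of $a$, condition (E) gives the stated probability bound.

Suppose $|w|^2\ge\gamma n$. As $W_C(0)=0$, inequality (3) gives $\kappa(h)=\langle h,w\rangle/n\ge|w|^2/n\ge\gamma$. The parabola of Lemma 3 is
$$q(s)=|w|^2+2s\xi|w|/\sqrt n+\kappa(h)s^2.$$
Its minimum is $|w|^2-\xi^2|w|^2/\langle h,w\rangle$. This is attained at a point $s_0$ with $|s_0|\le|\xi|/\sqrt\gamma\le R/2$. Thus $q(\pm R)-q(s_0)\ge\gamma R^2/4>32/R$.

Since $|F-q|\le16/R$ on $[-R,R]$, the minimum of $F$ on this interval is attained at an interior point $s_*$, and $|F(s_*)-q(s_0)|\le16/R$. The point of $C'$ nearest to $h$ is $P_C(h+s_*\theta)-s_*\theta$, so $w'=W_C(h+s_*\theta)$. Therefore $|w'|^2=F(s_*)$ and $2\langle\theta,w'\rangle=F'(s_*)=0$. ∎

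## 4. Below the threshold: Theorem 1(b) and (c)

Let $m\le\delta(K)-\eta n$ and $\gamma=\eta/2$. Define
$$C_j=K^\circ+\sum_{i\le j}[-R,R]\theta_i,\qquad w_j=W_{C_j}(h).$$
We show that $w_m$ is the required vector. It lies in $K$: for $y\in K^\circ$ we have $P_{C_m}h+y\in C_m$, so $\langle w_m,y\rangle\le0$ by (2).

**The vector $w_m$ is nonzero.** Put
$$d_j=|w_{j-1}|^2-|w_j|^2\ge0,\qquad\xi_j=\langle a_j,w_{j-1}/|w_{j-1}|\rangle.$$
Apply Lemma 4 to $C_{j-1}$, conditionally on $a_1,\dots,a_{j-1}$. Call its exceptional event $E_j$, so that $\mathbb P(E_j)\le p$. By (3), whenever $|w_{j-1}|^2\ge\gamma n$,
$$d_j\le U_j:=\xi_j^2+16/R+d_j\mathbf 1_{E_j}.\tag{6}$$

The variables $\xi_j^2-1$ are martingale differences for the filtration $\sigma(h,a_1,\dots,a_j)$, with variance at most $\beta$. So $\sum_{j\le m}\xi_j^2=m+o(n)$ whp.

The convex function $s\mapsto\operatorname{dist}(h+s\theta_j,C_{j-1})^2$ lies above its tangent at $0$. Hence $d_j\le2R|\langle\theta_j,w_{j-1}\rangle|$. Since $|w_{j-1}|\le|h|$, this gives $\mathbb Ed_j^2\le4R^2$, and so $\mathbb E[d_j\mathbf 1_{E_j}]\le2R\sqrt p=o(1)$.

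Consequently $\sum_{j\le m}U_j\le m+o(n)$ whp. By (5), $|w_0|^2\ge\delta(K)-o(n)$ whp. So whp
$$\sum_{j\le m}U_j\le|w_0|^2-\gamma n.$$
The $U_j$ are nonnegative, so induction using (6) gives $|w_j|^2\ge\gamma n$ for all $j\le m$.

**The vector $w_m$ satisfies the equations.** Since $|w_{m-1}|\ge|w_m|$, Lemma 4 gives
$$\mathbb P\big(|w_m|^2\ge\gamma n,\ \langle a_m,w_m\rangle\ne0\big)\le p.$$
But $w_m$ is a symmetric function of the rows, so the same bound holds with any $a_i$ in place of $a_m$. By Markov's inequality, whp at most $n\sqrt p$ rows fail to be orthogonal to $w_m$.

This number is $o(n)$, which proves (b). Under (Q+) we have $R=\log^2n$, so $n\sqrt p<1$, which proves (c). ∎

## 5. Above the threshold: Theorem 1(a)

Let
$$\ell=\lceil\delta(K)+\eta n/2\rceil\le2n,\qquad k=\lfloor\eta n/3\rfloor,$$
so that $\ell+k\le m$. The first $\ell$ rows will make the cone small, and the next $k$ will reduce it to $\{0\}$. We choose a small constant $\gamma=\gamma(L,\eta)\in(0,1)$ at the end.

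**Making the cone small.** Let $K_j=K\cap a_1^\perp\cap\dots\cap a_j^\perp$ and $\delta_j=\delta(K_j)$. Condition on the first $j-1$ rows, and suppose $\delta_{j-1}\ge2\gamma n$.

Apply Lemma 4 with $C=K_{j-1}^\circ$. Here $C'\subseteq K_j^\circ$, equality holds in (3), and $|w|^2\ge\gamma n$ whp by (5). Thus the nonnegative variable
$$X=|P_{K_{j-1}}h|^2-|P_{K_j}h|^2$$
is at least $\xi^2-16/R$ whp. Its mean over $h$ is $\delta_{j-1}-\delta_j$. With $t=\eta/(8\beta)$, Jensen's inequality gives
$$\mathbb E_{a_j}e^{-t(\delta_{j-1}-\delta_j)}\le\mathbb Ee^{-tX}\le\mathbb Ee^{-t\xi^2}+o(1)\le1-t+\tfrac12\beta t^2+o(1)\le e^{-t+\beta t^2}.$$
The $\delta_j$ are nonincreasing, so iterating this bound gives
$$\mathbb E\big[e^{-t(\delta_0-\delta_\ell)};\ \delta_\ell\ge2\gamma n\big]\le e^{-\ell t+\ell\beta t^2}.$$
Therefore
$$\mathbb P(\delta_\ell\ge2\gamma n)\le e^{-t(\ell-\delta_0)+2n\beta t^2}\le e^{-t\eta n/4}.\tag{7}$$

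**Removing a small cone.** Condition on the first $\ell$ rows, and suppose that $K'=K_\ell$ satisfies $\delta(K')<2\gamma n$. We may assume $K'\ne\{0\}$. Write $P=P_{K'}$, and relabel the next $k$ rows as $a_1,\dots,a_k$. Let $Z_j=\sum_{i\le j}\varepsilon_i\theta_i$, where the $\varepsilon_i$ are independent random signs.

We first bound $\mathbb E|PZ_k|^2$. Given $Z_{j-1}$, apply Lemma 3 with $C=(K')^\circ-Z_{j-1}$ and $\theta=\theta_j$. Then $W(x)=P(x+Z_{j-1})$. The second difference $\frac12(F(1)+F(-1))-F(0)$ is at most $\kappa(h)+16/R$ outside an event of probability $e^{-R}$. It is always at most $|\theta_j|^2$, and $\mathbb E|\theta_j|^4\le\beta$. Hence
$$\mathbb E|P(h+Z_j)|^2-\mathbb E|P(h+Z_{j-1})|^2\le\mathbb E\kappa(h)+o(1).$$
By (4) and Cauchy–Schwarz,
$$n\,\mathbb E\kappa(h)=\mathbb E\langle h,P(h+Z_{j-1})\rangle\le\mathbb E\big[|Ph|\,|h+Z_{j-1}|\big]\le\sqrt{2\gamma n}\sqrt{2n}.$$
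Summing over $j\le k\le n$ and using convexity of $x\mapsto|Px|^2$, we get
$$\mathbb E|PZ_k|^2\le\mathbb E|P(h+Z_k)|^2\le2\gamma n+2\sqrt\gamma\,n+o(n)\le5\sqrt\gamma\,n.\tag{8}$$

Now let $T$ be the set of unit vectors in $K'$. Put $\phi(y)=\min(|y|,1)$ and
$$Y=\min_{u\in T}\sum_{i\le k}\phi(\langle a_i,u\rangle).$$
The Paley–Zygmund inequality gives $\mathbb P(|\langle a,u\rangle|\ge\frac12)\ge9/(16\beta)$. So $\mathbb E\phi(\langle a,u\rangle)\ge c_0:=1/(4\beta)$.

The symmetrization and contraction inequalities [5, Ch. 11] state that, for 1-Lipschitz $\phi$ with $\phi(0)=0$,
$$\mathbb E\sup_{u\in T}\sum_{i\le k}\big(\mathbb E\phi(\langle a_i,u\rangle)-\phi(\langle a_i,u\rangle)\big)\le2\,\mathbb E\sup_{u\in T}\Big\langle\sum_{i\le k}\varepsilon_ia_i,u\Big\rangle.$$
By (4) and (8), the right side is at most $2\sqrt5\,\gamma^{1/4}n$. Choose $\gamma$ so that this is at most $c_0k/2$. Then $\mathbb EY\ge c_0k/2$.

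Changing one row changes $Y$ by at most $1$. The bounded differences inequality [5, Ch. 6] therefore gives
$$\mathbb P(Y=0)\le e^{-2(\mathbb EY)^2/k}\le e^{-c_0^2k/2}.$$
If $Y>0$, then $K\cap\ker A=\{0\}$. Together with (7), this proves (a). ∎

## 6. Proof of Theorem 2, and examples of admissible rows

**Gaussian and linearly mixed rows.** Suppose $a=\mu+Hz$, where $H$ is invertible and $z$ has independent, standardized, uniformly subgaussian coordinates. The whitened row is $b=\Gamma^{-1/2}a=\nu+Bz$, with $\nu\nu^T+BB^T=I$. So $|\nu|\le1$ and $\|B\|\le1$, which gives (E). Moreover
$$b^TMb-\operatorname{tr}M=\big(z^TB^TMBz-\operatorname{tr}B^TMB\big)+2\nu^TMBz.$$
The last term is uniformly subgaussian. By the Hanson–Wright inequality [15], the first exceeds $t$ in absolute value with probability at most $2e^{-c\min(t^2/n,\,t)}$. Thus (Q+) holds with $\tau=1/4$. In particular, the whitened rows of $G$ satisfy (E) and (Q+) for every $\mu$ and $\Sigma\succ0$.

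*Proof of Theorem 2.* We may assume $\eta<1$. The matrix $A$ recovers $x_0$ exactly when $D\cap\ker A=\{0\}$, that is, when
$$\Gamma^{1/2}D\cap\ker(A\Gamma^{-1/2})=\{0\}.$$
The same holds for $G$. So Theorem 1 applies to both matrices with $K=\Gamma^{1/2}D$.

Suppose statement 1 holds. Part (a) gives statements 2 and 4. For statement 3, keep only the first $\lceil m_*+\eta n\rceil\le2n$ rows. Apply (a), with margin $\eta/2$, after each possible deletion of $\lfloor c'n\rfloor$ of them. The total failure probability is at most $\binom{2n}{\lfloor c'n\rfloor}e^{-cn}$, which tends to zero for small $c'>0$.

If statement 1 fails, then $m\le m_*-\eta n$ along a subsequence. Part (c) rules out statement 2, and part (b) rules out statement 3. Under (Q+), part (c) also rules out statement 4. ∎

**The hypotheses of [1].** Suppose $\Sigma\succeq cI$, the vector $a-\mu$ is subexponential uniformly in $n$, and (V) holds. Then $\|\Gamma^{-1/2}\|=O(1)$ and $|\Gamma^{-1/2}\mu|\le1$. So the whitened row satisfies (E) and (V), and hence (Q).

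**Quadratic measurements.** A polynomial $\psi$ of degree at most $r$ in Gaussian variables satisfies
$$\mathbb P(|\psi|>\lambda\|\psi\|_{L^2})\le C_r\exp(-c_r\lambda^{2/r})$$
by hypercontractivity [9, Ch. 6]. Suppose the coordinates of an isotropic row are Gaussian polynomials of degree at most two. The case $r=2$ gives (E). The case $r=4$ shows that (V) already implies (Q+).

This applies to $a=xx^T$ with $x\sim N(0,I_d)$, in the space of symmetric matrices, which has dimension $n=d(d+1)/2$. Here $\Sigma$ is twice the identity. So for $\|M\|\le1$, the quadratic form in the whitened row has gradient $O(|x|^3)$ as a function of $x$. By the Poincaré inequality, its variance is $O(d^3)=O(n^{3/2})$. Thus all four statements of Theorem 2 are equivalent for Gaussian quadratic measurements.

**Ellipsoid fitting.** The same check applies to the isotropic row $((xx^T-I)/\sqrt2,\,1)$. Take $K=\{X\succeq0\}\times\mathbb R$. The semidefinite cone is self-dual, so $\delta(K)=d(d+1)/4+1$.

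A nonzero element of $K\cap\ker A$ corresponds to a nonzero $X\succeq0$ for which all the values $x_i^TXx_i$ are equal. For $m\ge d$, the $x_i$ almost surely span $\mathbb R^d$, so this common value is positive. Theorem 1 therefore places the feasibility threshold for
$$X\succeq0,\qquad x_i^TXx_i=1\quad(i\le m)$$
at $m=(\frac14+o(1))d^2$. This is the threshold established in [6, 10, 12]. We do not recover their further conclusions, such as well-conditioned fits.

## 7. Counterexamples to the printed statement

All three examples are built from basis pursuit. Let $n$ be even, $S=\mathbb R^n$, $f=\|\cdot\|_1$, and $x_0=(1,\dots,1,0,\dots,0)$ with $n/2$ ones. Then
$$D=\Big\{w:\langle x_0,w\rangle+\sum_{j>n/2}|w_j|\le0\Big\}.$$
The standard formula for $\ell_1$ descent cones [2, §4] gives, with $g\sim N(0,1)$,
$$\frac{\delta(D)}n\longrightarrow\min_{t\ge0}\tfrac12\big(1+t^2+\mathbb E(|g|-t)_+^2\big)\in[0.75,\,0.84].$$
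The lower bound follows from $t^2+(|g|-t)_+^2\ge g^2/2$, and the upper bound from taking $t=\frac12$. So standard Gaussian rows succeed whp for $m=\lfloor0.9n\rfloor$ and fail whp for $m=\lfloor0.6n\rfloor$.

In each example, $a$ is uniformly subgaussian, with $\mu=0$ and $\Sigma=I$.

**Example 1: under the printed hypotheses, $G$ succeeds and $A$ fails.** Let $z\sim N(0,I_{n/2})$. Let $a$ be $(\sqrt2z,0)$ or $(0,\sqrt2z)$ according to a fair coin. Then $\operatorname{Var}|a|^2=4n$, so all hypotheses of [1, Theorem 1] hold.

Take $m=\lfloor0.9n\rfloor$. Whp fewer than $n/2$ rows are supported on the first block. So $\ker A$ contains a nonzero $v$ supported on that block. One of $\pm v$ lies in $D$, and recovery fails.

**Example 2: even under (V), $A$ succeeds and $G$ fails.** Let $u=x_0/|x_0|$ and $\rho=n^{-1/2}$. With probability $\rho$, let $a=\pm u$ with a random sign. Otherwise let $a$ be centered Gaussian with covariance $uu^T+(I-uu^T)/(1-\rho)$. For $\|M\|\le1$,
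$$\mathbb E(a^TMa-\operatorname{tr}M)^2\le\rho(n+1)^2+O(n+\rho^2n^2)=O(n^{3/2}).$$
So (V) and the printed hypotheses hold.

Take $m=\lfloor0.6n\rfloor$. Whp $A$ has a row $\pm u$ and at least $n/2$ Gaussian rows. For $w\in D\cap\ker A$, the row $\pm u$ gives $\langle x_0,w\rangle=0$, which forces the second block of $w$ to vanish. The Gaussian rows almost surely force the first block to vanish too. Thus $A$ recovers $x_0$ whp. Koehler and Sohn [10] observe a similar effect of rare rows in ellipsoid fitting.

**Example 3: a margin is needed even under (V) and (Q+).** Place Example 1 in the first $n'=2\lceil\sqrt n\rceil$ coordinates, and let $S$ be their span. Fill the other coordinates of $a$ with independent standard Gaussians.

Given the coin, $a$ is Gaussian with covariance at most $2I$. For $\|M\|\le1$, the conditional mean of $a^TMa$ is within $n'$ of $\operatorname{tr}M$. Hence $\operatorname{Var}(a^TMa)=O(n)$, and Hanson–Wright gives (Q+). Yet with $m=\lfloor0.9n'\rfloor$, the matrix $G$ succeeds whp and $A$ fails whp.

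More generally, any even $n'\to\infty$ with $n'=o(n)$ gives rows satisfying (E) and (Q). So the $o(n)$ accuracy of Theorems 1 and 2 cannot be improved under those hypotheses.

## References

1. E. Abbasi, F. Salehi, B. Hassibi. Universality in learning from linear measurements. arXiv:1906.08396, 2019.
2. D. Amelunxen, M. Lotz, M. B. McCoy, J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3, 2014.
3. M. Bayati, M. Lelarge, A. Montanari. Universality in polytope phase transitions and message passing algorithms. *Ann. Appl. Probab.* 25, 2015.
4. P. C. Bellec, C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49, 2021.
5. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
6. S. de la Cerda, A. Potechin, M. Tulsiani, J. Xu. Sharp phase transition for ellipsoid fitting. arXiv:2608.12415, 2026.
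7. N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields* 170, 2018.
8. Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* 1317, 1988.
9. S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.
10. F. Koehler, Y. Sohn. Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372, 2026.
11. S. Mendelson. Learning without concentration. *J. ACM* 62, 2015.
12. T. Misiakiewicz, G. G. Wen. The sharp SAT/UNSAT phase transition in random ellipsoid fitting. arXiv:2608.10184, 2026.
13. A. Montanari, B. Saeed. Universality of empirical risk minimization. *COLT*, 2022.
14. S. Oymak, J. A. Tropp. Universality laws for randomized dimension reduction, with applications. *Inf. Inference* 7, 2018.
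15. M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18, 2013.
16. P. Yaskov. Necessary and sufficient conditions for the Marchenko–Pastur theorem. *Electron. Commun. Probab.* 21, 2016.
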